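\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem*{thmprime}{Theorem 1$'$}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bsep}{\beta_{\mathrm{sep}}}
\newcommand{\tsep}{t_{\mathrm{sep}}}

\begin{document}
\title{Sharp Degree Bounds for Separating the Orbits of Solvable and Other Permutation Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Invariant polynomials determine a vector up to the action of a finite group, and the degree they require governs which moments identify a signal observed under unknown permutations. For a permutation group on $n$ points, G\"obel's theorem gives a quadratic degree bound, which the alternating group attains. This paper determines how the worst-case separating degree depends on the alternating groups that are involved in the group. For all $4\le d\le n$, the largest separating degree over $\mathbb R$ or $\mathbb C$ among groups not involving $\Alt(d+1)$ is of order $dn\log n/\log d$, with absolute constants. For solvable groups the order is $n\log n$. In this case the upper bound holds over every field, including the modular case, and degree $O(\log n)$ in each variable suffices. The matching lower bounds come from subgroups of index two in products of iterated wreath products. As an application, we find the order of the number of replicates needed to identify a mixture of Bernoulli products with solvable symmetry.
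\end{abstract}

\section{INTRODUCTION}

Data that are meaningful only up to a relabeling of coordinates occur in signal processing, statistics and machine learning. The usual way to remove the relabeling is to evaluate invariant polynomials. Classical invariant theory asks for the degree needed to generate all invariants (see \cite{DK} for a review). In applications it is enough to distinguish different orbits. The least degree that does so for every pair of orbits is called the \textit{separating degree} \citep{KK}. It controls the worst-case sample complexity of recovering a signal from noisy, randomly transformed copies \citep{Bandeira}.

This paper considers a group $G$ permuting $n$ coordinates. Two general bounds are available. The bound $|G|$ of \cite{Noether} can be exponential in $n$ even when $G$ is solvable. The bound $\max\{n,\binom n2\}$ of \cite{Gobel} holds in every characteristic (see also \cite{GS}), and it is attained by the alternating group. Many quantities attached to permutation groups become much smaller once large alternating groups are excluded, following the model of \cite{BCP}. The problem we address is how far the quadratic bound falls under this restriction. To our knowledge, no subquadratic bound was known even for the class of solvable groups.

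The paper has two aims. The first is to settle the problem for solvable groups. We prove that degree $1+\frac{13}{4}\log n$ in each variable suffices over every field, and that total degree $\frac18 n\log n$ can be necessary. All logarithms are to base 2. The second aim is to describe the whole range between solvable and alternating groups. We prove that, over $\mathbb R$ or $\mathbb C$, the largest separating degree of a group not involving $\Alt(d+1)$ lies between
\[
\frac1{11}\cdot\frac{d\,n\log n}{\log d}\qquad\text{and}\qquad 9\cdot\frac{d\,n\log n}{\log d},\qquad 4\le d\le n.
\]
The quadratic order of G\"obel's bound is recovered at $d=n$.

The upper bounds start from a simple observation. If all candidate vectors have the same multiset of entries, then a multilinear polynomial can fix every position at which a given value occurs. We use such polynomials to halve the number of candidate orbits while descending a chain of block systems. The costs at the different levels then add rather than multiply. The sharp dependence on $d$ needs a further selection argument, which either finds a block with few possible multisets or eliminates a large share of the orbits.

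Several ingredients come from earlier work. Constructing a Lagrange polynomial and summing it over the group is standard. \cite{Hordan} use this method, after first fixing the multiset of entries in a row, to bound separating degrees for point clouds and weighted graphs. Recursion over orbits and blocks goes back to \cite{Luks}. Isolating one member of a finite family by repeated halving, and then removing members one at a time, is used by \cite{WY}. We also rely on the order bounds for primitive groups of \cite{Palfy}, \cite{Wolf} and \cite{Maroti}. Among related degree bounds, \cite{RS} extend G\"obel's bound to vector invariants, and \cite{BD} bound the spanning degree of a permutation group quadratically in its orbit lengths. \cite{HMP} improve Noether's bound in terms of $|G|$.

Sections \ref{sec:solv} and \ref{sec:alt} have the same plan: each gives the setup, then an upper bound, and then shows that the bound is sharp. Section \ref{sec:ex} gives examples and the statistical application, and Section \ref{sec:sum} concludes. The longer proofs are in the Appendix.

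\section{SOLVABLE GROUPS}\label{sec:solv}
\subsection{Setup}

Let $F$ be a field and let $G\le\Sym(\Omega)$ with $|\Omega|=n$. The group acts on $F^\Omega$ by $(gx)_e=x_{g^{-1}e}$. A polynomial $f$ is invariant if $f(gx)=f(x)$ as polynomials for all $g\in G$. We write $\bsep(G)$ for the least $D$ such that any two different orbits in $F^\Omega$ are distinguished by an invariant of total degree at most $D$. We define $\tsep(G)$ in the same way, with the bound imposed on the degree in each variable. Thus $\bsep(G)\le n\,\tsep(G)$.

Suppose first that $G$ is transitive. Fix a maximal chain of blocks
\[
\Omega=\Omega_0\supsetneq\Omega_1\supsetneq\cdots\supsetneq\Omega_h,\qquad |\Omega_h|=1.
\]
The stabilizer of $\Omega_{i-1}$ permutes the $m_i=|\Omega_{i-1}|/|\Omega_i|$ translates of $\Omega_i$ inside $\Omega_{i-1}$, and it induces a primitive group $T_i$ on them. We call $T_1,\dots,T_h$ the \textit{components} of $G$. The following facts are standard \citep[Chapters 1 and 2]{DM}. We have $m_1\cdots m_h=n$. The group induced on $\Omega_1$ by its stabilizer is transitive, with components $T_2,\dots,T_h$. After a relabeling of $\Omega$, the group $G$ is contained in the iterated wreath product $T_h\wr\cdots\wr T_1$. Put
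\[
\lambda(G)=\sum_{i=1}^h\log|T_i|.
\]
For an intransitive group, fix a chain in each orbit and let $\lambda(G)$ be the largest of the resulting sums.

The \textit{content} of $x\in F^\Omega$ on $B\subseteq\Omega$ is the multiset $\{x_e:e\in B\}$. A set of vectors has \textit{constant content} if all of its members have the same content on $\Omega$. For $y\in F^\Omega$, $B\subseteq\Omega$ and $c\in F$, define the multilinear polynomial
\[
q_{y,B,c}(x)=\prod_{e\in B:\;y_e\ne c}(x_e-c).
\]

\begin{lemma}\label{lem:test}
We have $q_{y,B,c}(y)\neq0$. If $q_{y,B,c}(x)\ne0$, then
\[
\{e\in B:x_e=c\}\subseteq\{e\in B:y_e=c\}.
\]
In particular, $q_{y,B,c}$ vanishes at every $x$ in which $c$ occurs more often on $B$ than it does in $y$.
\end{lemma}

The lemma is immediate from the definition.

\subsection{An upper bound over an arbitrary field}

\begin{thm}\label{thm:any}
For every field $F$ and every permutation group $G$,
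\[
\tsep(G)\le1+\lambda(G).
\]
\end{thm}

A solvable primitive group of degree $m$ has order at most $m^{13/4}$ \citep{Palfy,Wolf}. The components of a solvable group are solvable, so we obtain the following version.

\begin{thmprime}
If $G$ is solvable of degree $n$, then over every field
\[
\tsep(G)\le1+\tfrac{13}4\log n,\qquad \bsep(G)\le n\left(1+\tfrac{13}4\log n\right).
\]
\end{thmprime}

We make two remarks before the proof. First, the theorem applies to all pairs of orbits, including those with repeated entries and large stabilizers. Second, summing a polynomial over $G$ may give zero when the characteristic divides $|G|$. We therefore build the symmetry into the interpolation. For a finite set $X$ preserved by a group $W$, an \textit{equivariant Lagrange basis} is a family of polynomials $(p_y)_{y\in X}$ such that $p_y(y)=1$, $p_y$ vanishes on $X\setminus\{y\}$, and $p_{gy}(gx)=p_y(x)$ as polynomials for all $g\in W$.

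\begin{prop}\label{prop:lag}
Let $W=T_h\wr\cdots\wr T_1$ act on $\Omega$. Let $X\subseteq F^\Omega$ have constant content and be a union of at most $v$ orbits of $W$. Then $X$ has an equivariant Lagrange basis whose degree in each variable is at most $\log v+\sum_{i=1}^h\log|T_i|$.
\end{prop}

\begin{proof}
We use induction on $h$ and then on the number of orbits. If $h=0$, then $X$ has at most one element and the constant $1$ serves. Otherwise write $W=K\wr T$ with $T=T_1$, and let $B_1,\dots,B_m$ be the blocks permuted by $T$. We identify these blocks with one another and write $x=(x^{(1)},\dots,x^{(m)})$. The base group $N=K^m$ has at most $v|T|$ orbits on $X$. We may assume that $X$ is nonempty.

For $c\in F$, let $\nu_c(x)\in\mathbb Z^m$ list the multiplicities of $c$ in $x^{(1)},\dots,x^{(m)}$. This function is constant on $N$-orbits. Start with $Y=X$. Whenever some $\nu_c$ is not constant on $Y$, replace $Y$ by a nonempty level set of $\nu_c$ in $Y$ that has the fewest $N$-orbits. Each replacement at least halves the number of $N$-orbits. Suppose that the process uses the values $c_1,\dots,c_s$ and ends with $u$ orbits of $N$. Then
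\begin{equation}\label{eq:half}
s+\log u\le\log v+\log|T|,
\end{equation}
and all members of $Y$ have the same content on each block.

Choose $y\in Y$, let $W_y$ be its stabilizer, and put $q=\prod_{j=1}^s q_{y,\Omega,c_j}$. This polynomial is $W_y$-invariant and nonzero at $y$. Suppose that $x\in X$ and $q(x)\neq0$. By Lemma \ref{lem:test} and constant content, each $c_j$ occupies the same positions in $x$ as in $y$. Since
\[
Y=\{x\in X:\nu_{c_j}(x)=\nu_{c_j}(y),\ j=1,\dots,s\},
\]
it follows that $x\in Y$. This description also shows that $W_y$ preserves $Y$.

The set $Y_i=\{x^{(i)}:x\in Y\}$ has constant content and is a union of at most $u$ orbits of $K$. By induction it has an equivariant Lagrange basis $(p^{Y_i}_z)_{z\in Y_i}$. We choose the same basis whenever two of the sets $Y_i$ are equal, and put
\[
r(x)=\prod_{i=1}^m p^{Y_i}_{y^{(i)}}\bigl(x^{(i)}\bigr).
\]
Then $r(y)=1$ and $r$ vanishes on $Y\setminus\{y\}$. Suppose that $g\in W_y$ sends $B_i$ to $B_j$. There is $k\in K$ with $(gx)^{(j)}=kx^{(i)}$ for all $x$. Hence $Y_j=kY_i=Y_i$ and $y^{(j)}=ky^{(i)}$, so the $j$th factor of $r(gx)$ equals the $i$th factor of $r(x)$. Thus $r$ is $W_y$-invariant.

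The polynomial $p_y=qr/q(y)$ is $W_y$-invariant, equals $1$ at $y$, and vanishes on $X\setminus\{y\}$. Its degree in each variable is at most $s+\log u+\sum_{i\ge2}\log|T_i|$, which is within the required bound by \eqref{eq:half}. By invariance, the formula $p_{gy}(x)=p_y(g^{-1}x)$ defines $p_z$ unambiguously for every $z\in Wy$.

Finally, $X\setminus Wy$ has fewer orbits than $X$, so it has an equivariant Lagrange basis $(p'_z)$ within the same bound. For $z\in X\setminus Wy$, put
\[
p_z=p'_z-\sum_{z'\in Wy}p'_z(z')\,p_{z'}.
\]
These polynomials complete an equivariant Lagrange basis of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:any}]
Let $a$ and $b$ lie in different $G$-orbits. If their contents differ on some orbit of $G$ in $\Omega$, then an elementary symmetric polynomial in the variables of that orbit separates them. This polynomial is multilinear.

Otherwise, on each orbit of $G$ in $\Omega$, apply Proposition \ref{prop:lag} with $v=2$ to the wreath product orbits of the restrictions of $a$ and $b$. Products of the resulting polynomials form a $G$-equivariant Lagrange basis $(p_y)$ of a set containing $Ga\cup Gb$. The polynomial $f=\sum_{y\in Ga}p_y$ is invariant, with $f(a)=1$ and $f(b)=0$. Its degree in each variable is at most $1+\lambda(G)$.
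\end{proof}

\subsection{Sharpness of the bound}

We state the lower bound in a form that also covers Section \ref{sec:alt}.

\begin{thm}\label{thm:lower}
Let $2\le k\le n$ and $h=\lfloor\log n/\log k\rfloor$. Assume that $F=\mathbb R$, or that $F$ is algebraically closed and $k!\ne0$ in $F$. There is a group $G\le\Sym(n)$, of index two in a direct power of an iterated wreath product of copies of $\Sym(k)$, such that
\[
\bsep(G)\ \ge\ \Bigl\lfloor\frac n{k^h}\Bigr\rfloor\frac{h\,k^h(k-1)}2\ \ge\ \frac{(k-1)\,n\log n}{8\log k}.
\]
\end{thm}

The proof is given in the Appendix. For $k=n$ the group is $\Alt(n)$, and the bound is the degree of the Vandermonde determinant. In general, each of the $h$ levels of the wreath product contributes its own Vandermonde factors.

For $k=2$ the group is a 2-group, with $\bsep(G)\ge\frac18n\log n$ and hence $\tsep(G)\ge\frac18\log n$. Both bounds in Theorem 1$'$ therefore have the correct order, over $\mathbb R$ and over every algebraically closed field of characteristic other than 2.

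\section{GROUPS WITH ALTERNATING SECTIONS}\label{sec:alt}
\subsection{Setup}

A group \textit{involves} $H$ if one of its subgroups has a quotient isomorphic to $H$. If $G$ does not involve $\Alt(d+1)$, then neither does any of its components.

Theorem \ref{thm:any} is not sharp for growing $d$, since a component $\Sym(d)$ contributes about $d\log d$ to $\lambda(G)$ but only about $d$ to the lower bound. We replace $\lambda(G)$ by
\[
\kappa(G)=\sum_{i=1}^h\frac{\log|T_i|}{\log(2m_i)},
\]
again taking the maximum over the orbits when $G$ is intransitive.

Let $Y$ be a nonempty subset of a finite set $X\subseteq F^\Omega$. We say that $Y$ is \textit{cut from $X$ in degree $\delta$} if, for each $y\in Y$, some polynomial of total degree at most $\delta$ is nonzero at $y$ and vanishes on $X\setminus Y$. The degrees of successive cuts add, because the polynomials can be multiplied.

\subsection{An upper bound on the total degree}

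Fix $B\subseteq\Omega$ with $|B|=w$ and $n=mw$, where $m$ is an integer. Let $X$ be a finite set with constant content, and let $\Lambda$ be the set of contents on $B$ of its members. For $\Lambda'\subseteq\Lambda$, let $X(\Lambda')$ consist of the members whose content on $B$ belongs to $\Lambda'$. We say that $\Lambda'$ is cut from $\Lambda$ in degree $\delta$ if $X(\Lambda')$ is cut from $X$ in that degree.

\begin{lemma}\label{lem:select}
In this setting the following hold.
\begin{enumerate}[label=(\roman*)]
\item Every nonempty $\Lambda'\subseteq\Lambda$ is cut from $\Lambda$ in degree $w|\Lambda\setminus\Lambda'|$.
\item If $|\Lambda|\ge2$, then $\Lambda$ has a partition into two nonempty parts, each of which is cut from $\Lambda$ in degree $n$.
\item Suppose that $|\Lambda|\ge2m$, and assign positive weights $\omega(\mu)$ to the elements $\mu\in\Lambda$, with sum $\omega(\Lambda)$. There are $\mu\in\Lambda$ and an integer $s\ge0$ such that
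\[
\omega(\mu)\le\frac{\omega(\Lambda)}{2^{s+1}m}
\]
and $\{\mu\}$ is cut from $\Lambda$ in degree $(3s+5)n$.
\end{enumerate}
\end{lemma}

The proofs for this section are given in the Appendix. The important feature of part (iii) is the factor $m$ in the denominator. Plain halving would spend degree $n\log m$ to obtain this factor, whereas here it costs only $O(n)$.

\begin{prop}\label{prop:total}
Let $G$ be transitive of degree $n$. Let $X\subseteq F^\Omega$ be nonempty, have constant content, and meet at most $v$ orbits of $G$. Then some singleton is cut from $X$ in degree
\[
n\bigl(6\log(vn)+2\kappa(G)\bigr).
\]
\end{prop}

Removing such singletons one at a time gives a triangular family of polynomials. Hence every function on $X$ is the restriction of a polynomial of this degree, over any field. Summation over the group yields the following bound.

\begin{thm}\label{thm:total}
If $G$ has degree $n$ and $|G|\neq0$ in $F$, then
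\[
\bsep(G)\le n\bigl(6\log(2n)+2\kappa(G)\bigr).
\]
\end{thm}

\subsection{Sharpness of the bound}

To estimate $\kappa(G)$ we use Theorem 1.1 of \cite{Maroti}, which depends on the classification of finite simple groups. It states that a primitive group $T$ of degree $m$ satisfies one of the following:
\begin{enumerate}[label=(\alph*)]
\item $\Alt(k)^r\le T\le\Sym(k)\wr\Sym(r)$, in the product action on $r$-tuples of $j$-element subsets of $\{1,\dots,k\}$, so that $m=\binom kj^r$;
\item $T$ is $M_{11}$, $M_{12}$, $M_{23}$ or $M_{24}$ in its 4-transitive action;
\item $|T|<m^{1+\lfloor\log m\rfloor}$.
\end{enumerate}

\begin{lemma}\label{lem:kappa}
If $d\ge4$ and $G$ is a group of degree $n$ that does not involve $\Alt(d+1)$, then $\kappa(G)\le(1+d/\log d)\log n$.
\end{lemma}

Combining this lemma with Theorems \ref{thm:lower} and \ref{thm:total} gives the main result.

\begin{thm}\label{thm:main}
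Let $F$ be $\mathbb R$ or an algebraically closed field of characteristic zero. For $4\le d\le n$, let $\beta(n,d)$ be the maximum of $\bsep(G)$ over all $G\le\Sym(n)$ that do not involve $\Alt(d+1)$. Then
\[
\frac1{11}\cdot\frac{d\,n\log n}{\log d}\ \le\ \beta(n,d)\ \le\ 9\cdot\frac{d\,n\log n}{\log d}.
\]
\end{thm}

No relation between the growth rates of $d$ and $n$ is assumed. For bounded $d$ the order is $n\log n$, and for $d\ge n^{\varepsilon}$ with fixed $\varepsilon>0$ it is $dn$.

\section{EXAMPLES AND APPLICATIONS}\label{sec:ex}

We first consider mixtures of Bernoulli products. Let $\theta\in[0,1]^\Omega$. Draw an unobserved $g$ uniformly from $G$. Given $g$, observe independent Bernoulli variables $Z_{e,1},\dots,Z_{e,t}$ with mean $(g\theta)_e$ for every item $e\in\Omega$. We say that the model is \textit{identifiable from $t$ replicates} if the joint law of these variables determines the orbit $G\theta$ for every $\theta$.

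\begin{cor}\label{cor:bern}
If $G$ is solvable of degree $n$, then the model is identifiable from $\lfloor1+\frac{13}4\log n\rfloor$ replicates. For $n=2^h$ with $h\geq1$, there is a solvable group for which it is not identifiable from fewer than $\frac12\log n$ replicates.
\end{cor}

\begin{proof}
The joint law determines, and is determined by, the expectations of products of distinct observed variables. These expectations are
\[
\frac1{|G|}\sum_{g\in G}\prod_{e\in\Omega}(g\theta)_e^{\,j_e},\qquad 0\le j_e\le t.
\]
They span the invariants of degree at most $t$ in each variable, so the first claim follows from Theorem 1$'$. For the second, Theorem \ref{thm:lower} with $k=2$ gives two different real orbits on which all invariants of total degree less than $nh/2$ agree. Applying one affine map to every coordinate moves both orbits into $[0,1]^\Omega$ and preserves this property. If $t<h/2$, then every expectation above has total degree less than $nh/2$.
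\end{proof}

A second example is orbit recovery, where one observes $g\theta+\sigma\xi$ with $g$ uniform on $G$, $\sigma$ known and $\xi$ standard normal. Here the moments of order at most $D$ carry exactly the values of the invariants of degree at most $D$ \citep{Bandeira}. Theorem \ref{thm:main} therefore gives the worst-case order of the moments needed to identify the orbit.

Finally, the upper bound can be stronger than the value of $d$ suggests. If $G$ is primitive and is not of type (a), then the proof of Lemma \ref{lem:kappa} gives $\kappa(G)\le3\log n$. Hence $\bsep(G)\le n(6+12\log n)$ in characteristic zero. This includes the affine groups $\mathrm{AGL}_k(2)$, which involve alternating groups of unbounded degree.

\section{SUMMARY AND DISCUSSION}\label{sec:sum}

We determined the worst-case separating degree of permutation groups, up to an absolute constant, as a function of the number of points and the largest alternating group involved. For solvable groups we also obtained a logarithmic bound on the degree in each variable that holds over every field. We did not try to optimize the constants.

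The upper bounds remain valid for any number of copies of the permutation representation. If the entries $x_e$ are vectors, replace the factor $x_e-c$ in $q_{y,B,c}$ by its $j$th coordinate, where $j$ is the first coordinate in which $y_e$ and $c$ differ. Different contents on an orbit are separated by the coefficients of $\prod_e(z-\sum_ju_jx_{e,j})$, with the product taken over that orbit. The degree in each variable is replaced by the degree in each vector $x_e$, and the proofs are otherwise unchanged.

Three questions remain open. First, our upper bounds concern separation. The lower bounds apply to generators of the invariant ring as well, but we do not know whether $O(n\log n)$ bounds the degrees of generators for all solvable groups. Second, our lower bound does not cover characteristic 2. Third, Theorem \ref{thm:total} requires $|G|\ne0$ in $F$, so the sharp dependence on $d$ in the modular case is not determined here.

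\section*{Appendix}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $P_0$ be the trivial group on one point, and let $P_j=P_{j-1}\wr\Sym(k)$ act on $k^j$ points. Write a vector with $k^j$ entries as $x=(x^{(1)},\dots,x^{(k)})$. An element $g\in P_j$ acts by $(gx)^{(i)}=g_ix^{(\sigma(i))}$, where $g_i\in P_{j-1}$ and $\sigma\in\Sym(k)$. Define homomorphisms $\chi_j:P_j\to\{\pm1\}$ by $\chi_0=1$ and
\[
\chi_j(g)=\sgn(\sigma)\prod_{i=1}^k\chi_{j-1}(g_i).
\]
For a polynomial $p$, put $(\Pi_jp)(x)=\sum_{g\in P_j}\chi_j(g)\,p(gx)$.

Fix $\varphi\in F[z]$ of degree $k$. A \textit{tower} of height $0$ over $c\in F$ is the vector $(c)$. A tower of height $j$ over $c$ is a vector $(a^{(1)},\dots,a^{(k)})$, where $\varphi(z)=c$ has $k$ distinct roots $c_1,\dots,c_k$ in $F$ and $a^{(l)}$ is a tower of height $j-1$ over $c_l$. The $(j-1)$th iterate of $\varphi$ sends all entries of $a^{(l)}$ to $c_l$. By induction, the entries of a tower are therefore distinct.

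Towers of every height exist for a suitable $\varphi$. Over $\mathbb R$, take the Chebyshev polynomial of degree $k$, which takes each value in $(-1,1)$ at $k$ distinct points of $(-1,1)$. Over an algebraically closed field with $k!\ne0$, take $\varphi(z)=z^k$ and $c\ne0$.

Put $f_j=j\,k^j(k-1)/2$, so that $f_j=kf_{j-1}+k^j(k-1)/2$. We claim that there are scalars $\Delta(a)$, independent of $p$, and polynomials $Q_p\in F[z]$, independent of $a$, such that
\begin{equation}\label{eq:tower}
(\Pi_jp)(a)=\Delta(a)\,Q_p(c),\qquad \deg Q_p\le\frac{\deg p-f_j}{k^j},
\end{equation}
for every tower $a$ of height $j$ over any $c$. A negative degree bound means that $Q_p=0$.

For $j=0$, take $\Delta=1$ and $Q_p=p$. For $j\ge1$, it suffices by linearity to consider a monomial $p(x)=\prod_ip_i(x^{(i)})$. By the definition of $\chi_j$ and the induction hypothesis,
\[
(\Pi_jp)(a)=\det\bigl[(\Pi_{j-1}p_i)(a^{(l)})\bigr]_{i,l}
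=\prod_{l=1}^k\Delta(a^{(l)})\cdot\det\bigl[Q_{p_i}(c_l)\bigr]_{i,l}.
\]
The polynomial $\det[Q_{p_i}(z_l)]$ is the product of $\prod_{l<l'}(z_{l'}-z_l)$ and a symmetric polynomial $S$, where
\[
\deg S\le\frac{\deg p-kf_{j-1}}{k^{j-1}}-\frac{k(k-1)}2=\frac{\deg p-f_j}{k^{j-1}}.
\]
The first $k-1$ elementary symmetric functions of $c_1,\dots,c_k$ depend only on $\varphi$, and the last is an affine function of $c$. Hence $S(c_1,\dots,c_k)$ is a polynomial in $c$ of degree at most $(\deg S)/k$. Take this polynomial as $Q_p$, and put
\[
\Delta(a)=\prod_l\Delta(a^{(l)})\prod_{l<l'}(c_{l'}-c_l).
\]
This proves \eqref{eq:tower}. In particular, $\Pi_hp$ vanishes at every tower of height $h$ whenever $\deg p<f_h$.

Now let $r=\lfloor n/k^h\rfloor$. Let $P=P_h^r$ act on $r$ disjoint sets of size $k^h$ and fix the remaining points. Let $\chi$ be the product of the $r$ copies of $\chi_h$, and let $G=\ker\chi$. Let $a$ consist of a tower of height $h$ on each of the $r$ sets and zeros elsewhere. Choose $\tau\in P\setminus G$. The stabilizer of $a$ in $P$ is trivial, so $a$ and $\tau a$ lie in different $G$-orbits.

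A monomial $p$ of degree less than $rf_h$ has degree less than $f_h$ in the variables of at least one of the $r$ sets. The sum $\sum_{g\in P}\chi(g)p(ga)$ factors over these sets, so it is zero. For every $G$-invariant $f$ of degree less than $rf_h$, it follows that
\[
|G|\bigl(f(a)-f(\tau a)\bigr)=\sum_{g\in P}\chi(g)f(ga)=0.
\]
Since $|G|$ divides a power of $k!$, we obtain $f(a)=f(\tau a)$. Thus $\bsep(G)\ge rf_h$. The last inequality of the theorem follows from $rk^h\ge n/2$ and $h\ge\log n/(2\log k)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:select}]
For (i), let $y\in X(\Lambda')$ and $\mu\in\Lambda\setminus\Lambda'$. The multiset $\mu$ and the content of $y$ on $B$ are different but have the same size. Some value $c$ therefore occurs more often in $\mu$. By Lemma \ref{lem:test}, the polynomial $q_{y,B,c}$, of degree at most $w$, is nonzero at $y$ and vanishes on $X(\{\mu\})$. Multiply these polynomials over $\mu\in\Lambda\setminus\Lambda'$.

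For (ii), choose a value $c$ whose multiplicity is not constant on $\Lambda$. Let $\Lambda'$ consist of the contents in which this multiplicity is smallest. For $y\in X(\Lambda')$, the polynomial $q_{y,B,c}$ vanishes on $X\setminus X(\Lambda')$. For $y\notin X(\Lambda')$, every member of $X(\Lambda')$ has more entries equal to $c$ on $\Omega\setminus B$ than $y$ has, because $X$ has constant content. Hence $q_{y,\Omega\setminus B,c}$ vanishes on $X(\Lambda')$. Both polynomials have degree at most $n$.

For (iii), we use induction on $|\Lambda|$. Note that all parts of the lemma can be applied to $X(\Lambda')$ in place of $X$. If $|\Lambda|\le4m$, choose $\mu$ of least weight. Then $\omega(\mu)\le\omega(\Lambda)/(2m)$, and (i) cuts $\{\mu\}$ in degree $4mw=4n$. We may take $s=0$.

Suppose that $|\Lambda|>4m$, and put $\Lambda_0=\Lambda$. For $i=1,2,\dots$, use (ii) to partition $\Lambda_{i-1}$ into two parts $\Gamma_i$ and $\Lambda_i$, named so that $\omega(\Gamma_i)\le\omega(\Lambda_i)$. Stop at the first $j$ for which $\Gamma=\Gamma_1\cup\cdots\cup\Gamma_j$ has at least $2m$ elements. Each step is possible, since more than $2m$ elements remain before it is taken. There are two cases.

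If $|\Gamma_j|\ge2m$, first cut $\Lambda_{j-1}$ from $\Lambda$. Fewer than $2m$ contents are removed, so degree $2n$ suffices by (i). Then cut $\Gamma_j$ from $\Lambda_{j-1}$ in degree $n$. Since $\omega(\Gamma_j)\le\omega(\Lambda)/2$ and $|\Gamma_j|<|\Lambda|$, the induction hypothesis for $\Gamma_j$ gives the result, with $s$ increased by one.

If $|\Gamma_j|<2m$, then $2m\le|\Gamma|<4m$. For $i\le j$ and $y\in X(\Gamma_i)$, part (ii) supplies a polynomial of degree at most $n$ that is nonzero at $y$ and vanishes on $X(\Lambda_i)$. This set contains $X(\Lambda_j)=X\setminus X(\Gamma)$. Hence all of $\Gamma$ is cut from $\Lambda$ in degree $n$. An element $\mu\in\Gamma$ of least weight satisfies $\omega(\mu)\le\omega(\Lambda)/(2m)$, and (i) cuts it from $\Gamma$ in degree $4n$. We may again take $s=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:total}]
We use induction on the number $h$ of components. If $h=0$, then $X$ is a singleton. Otherwise put $T=T_1$ and $m=m_1\ge2$, and let $B_1,\dots,B_m$ be the translates of $\Omega_1$, each of size $w=n/m$.

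For a nonempty $Y\subseteq X$, let $v(Y)$ be the number of $G$-orbits that meet $Y$. Let $u(Y)$ be the number of different pairs
\[
\bigl(Gx,\ \text{the list of contents of $x$ on }B_1,\dots,B_m\bigr),\qquad x\in Y.
\]
Neither quantity increases when $Y$ is replaced by a subset. An element of $G$ permutes the list of contents through its image in $T$, so $u(X)\le v|T|$.

Start with $Y=X$. Suppose that the set $\Lambda$ of contents of members of $Y$ on some block $B$ has size $\ell\ge2$. We replace $Y$ by $Y'=Y(\{\mu\})$, choosing $\mu\in\Lambda$ as follows.

\textit{Case 1: $\ell<2m$.} The numbers $u(Y(\{\mu\}))$ add up to $u(Y)$, so we can choose $\mu$ with $u(Y')\le u(Y)/\ell$. By Lemma \ref{lem:select}(i), $Y'$ is cut from $Y$ in degree $(\ell-1)w$. The function $(z-1)/\log z$ is increasing for $z>1$, and therefore
\[
(\ell-1)w\le\frac{2n}{\log(2m)}\log\ell\le\frac{2n}{\log(2m)}\log\frac{u(Y)}{u(Y')}.
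\]

\textit{Case 2: $\ell\ge2m$.} Put $\omega(\mu)=v(Y(\{\mu\}))$. The members of one $G$-orbit have at most $m$ different contents on $B$, so $\omega(\Lambda)\le m\,v(Y)$. Lemma \ref{lem:select}(iii) gives $\mu$ and $s\ge0$ such that $v(Y')\le v(Y)/2^{s+1}$ and $Y'$ is cut from $Y$ in degree
\[
(3s+5)n\le5n(s+1)\le5n\log\frac{v(Y)}{v(Y')}.
\]

Each step makes the content constant on one more block. The process thus ends with a nonempty set $Z$ whose members have the same content on every block. Put $v'=v(Z)$, and note that $u(Z)=v'$. Summing the degrees and using $\log(2m)\ge2$, we find that $Z$ is cut from $X$ in degree
\begin{equation}\label{eq:level}
5n\log\frac v{v'}+\frac{2n}{\log(2m)}\log\frac{v|T|}{v'}
\ \le\ 6n\log\frac v{v'}+2n\,\frac{\log|T|}{\log(2m)}.
\end{equation}

We now treat the blocks one at a time. Let $B$ be a block and let $Z'\subseteq Z$ be nonempty. Let $K$ be the group induced on $B$ by its stabilizer in $G$. It has components $T_2,\dots,T_h$. The stabilizer has index $m$, so the restrictions to $B$ of the members of $Z'$ meet at most $mv'$ orbits of $K$. These restrictions also have constant content. By induction, some single restriction $z$ is cut from them in degree
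\[
w\bigl(6\log(mv'w)+2\kappa(K)\bigr)=w\bigl(6\log(v'n)+2\kappa(K)\bigr).
\]
The same polynomial cuts $\{x\in Z':x|_B=z\}$ from $Z'$. After all $m$ blocks have been treated, a singleton has been cut from $Z$ in degree $n(6\log(v'n)+2\kappa(K))$. Adding \eqref{eq:level} and using $\kappa(G)=\kappa(K)+\log|T|/\log(2m)$ completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:total}]
Let $a$ and $b$ lie in different $G$-orbits. If their contents differ on an orbit of $G$ in $\Omega$, an elementary symmetric polynomial of degree at most $n$ separates them.

Otherwise put $X=Ga\cup Gb$. Treat the orbits of $G$ in $\Omega$ one at a time, applying Proposition \ref{prop:total} with $v=2$ to the restrictions of the vectors that remain. The orbit lengths add up to $n$. We obtain $y\in X$ and a polynomial $p$ of degree at most $n(6\log(2n)+2\kappa(G))$ that is nonzero at $y$ and vanishes on $X\setminus\{y\}$. The invariant $f(x)=\sum_{g\in G}p(gx)$ equals $|G_y|\,p(y)\ne0$ on $Gy$ and vanishes on the other orbit in $X$.
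\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:kappa}]
The degrees of the components on any orbit have product at most $n$. It therefore suffices to prove that each component $T$, of degree $m\ge2$, satisfies
\[
\frac{\log|T|}{\log(2m)}\le\Bigl(1+\frac d{\log d}\Bigr)\log m.
\]
Note that $d/\log d\ge2$, and that $k/\log k\le d/\log d$ for all integers $2\le k\le d$.

In case (c) we have $|T|\le m^{1+\log m}=(2m)^{\log m}$, so the left side is at most $\log m$. In case (b) we have $|T|\le m^7$ and $m\ge11$, so the left side is at most $7\le3\log m$.

In case (a) we have $2\le k\le d$, since otherwise $T$ would contain $\Alt(d+1)$. Moreover $m\ge k^r$, which gives $r\log k\le\log m$ and $r\le\log m$. Hence
\[
\log|T|\le rk\log k+r\log r\le(k+\log r)\log m.
\]
The left side is thus at most
\[
k+\log r\le\frac k{\log k}\log m+\log m\le\Bigl(1+\frac d{\log d}\Bigr)\log m.\qedhere
\]
\end{proof}

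\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $G$ does not involve $\Alt(d+1)$. By Theorem \ref{thm:total} and Lemma \ref{lem:kappa},
\[
\bsep(G)\le n\Bigl(6+8\log n+\frac{2d}{\log d}\log n\Bigr)
\le\Bigl(14+\frac{2d}{\log d}\Bigr)n\log n
\le\frac{9d}{\log d}\,n\log n,
\]
where the last step uses $d/\log d\ge2$.

For the lower bound, take the group $G$ of Theorem \ref{thm:lower} with $k=d$. It lies in a group that has a subnormal series with all factors isomorphic to $\Sym(d)$. A simple group involved in $G$ must be involved in one of these factors. The group $\Alt(d+1)$ is simple and has order greater than $d!$, so $G$ does not involve it. Finally, $(d-1)/8\ge d/11$ for $d\ge4$.
\end{proof}

\end{document}
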